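\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
{\bf\Large Thermodynamic Geometry of Fractional Statistics:\\[4pt]
Critical Dimension and the Condensed Phase}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how the sign of the thermodynamic curvature of an ideal fractional exclusion gas depends on the dimension $D$, and we work out the curvature below the condensation temperature. For Haldane statistics with dispersion exponent $\sigma$, raising $D$ at fixed fugacity $z$ can turn a repulsive statistical interaction into an attractive one, but never the reverse. For $0<g<1/2$ the critical dimension is asymptotic to $\sigma\ln z/(1-g)$ at large $z$. Dual points of zero curvature exist in every dimension and move strictly apart as $D$ grows. For $D>\sigma$ and a class of statistics whose maximal occupation tends to infinity, including those of Haldane and Gentile, the curvature below $T_c$ has a universal finite limit. It changes sign at $T^*=[(D+\sigma)/(2D)]^{\sigma/D}T_c$, which corresponds to a condensate fraction of $1/6$ for a three dimensional non-relativistic gas.
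\end{abstract}

PACS number(s): 05.20.-y, 05.30.Pr, 67.10.Fj

\section{Introduction}

Several statistics interpolate between bosons and fermions. Haldane's exclusion principle \cite{Haldane}, whose distribution function was found by Wu \cite{Wu}, has a parameter $g$ running from $0$ for bosons to $1$ for fermions. Gentile \cite{Gentile} limited the occupation of a state to $p$ particles. Polychronakos \cite{Poly} proposed a third interpolation, which condenses on its bosonic side \cite{IIG,MM}. The thermodynamic curvature $R$ \cite{Rupp} provides a way to compare these gases. In the convention of Janyszek and Mruga{\l}a \cite{JM}, $R>0$ indicates an attractive statistical interaction and a less stable gas, while $R<0$ indicates repulsion. Early calculations treated the Gentile gas \cite{Oshima} and the two dimensional anyon gas \cite{Anyon}.

Mirza and Mohammadzadeh \cite{MM} studied all three statistics in $D$ dimensions and located the condensation of the Polychronakos gas from the singularity of $R$. For the Haldane gas with $z>1$, their plots show a maximum of $R$ and two ``dual'' values of $g$ at which $R=0$. From plots for $D\le4$ they suggested that the dual points separate in higher dimensions and may disappear in lower ones, and they concluded that higher dimensional gases are less stable. Recently Zaldivar, Idrissov and Quevedo \cite{ZIQ} gave a compact formula for $R$, found its zero exactly in two dimensions, and located the zero and the maximum numerically in three. The crossover temperature at which $R=0$ has also been computed numerically for a related statistics \cite{Alpha}. These works do not establish an ordering between dimensions.

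Less is known about the condensed phase. The fugacity is pinned there, so the parameter space becomes one dimensional, and $R$ is commonly set to zero by convention \cite{Alpha,Incl,Quon}. An alternative is to keep the ground state term of a finite Bose gas \cite{Pessoa}. Fractional statistics offers a route that stays in the thermodynamic limit. A gas with large but finite maximal occupation exists for all $z$, and differs from the Bose gas for $z>1$, as Dai and Xie stressed for Gentile statistics \cite{DX}.

In this paper we prove that the attractive region of the Haldane gas grows with the dimension, for every fugacity and every real $D/\sigma>0$. We also obtain the limiting curvature of the condensed phase and its crossover temperature in closed form. All arguments are analytic.

The paper is arranged as follows. Section 2 collects the properties of the three distribution functions that we need. Section 3 treats the critical dimension and the dual points (Results 1 and 2). Section 4 treats the condensed phase and the maximum of the curvature (Results 3 and 4).

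\section{Ideal gases with fractional statistics}

Let the dispersion relation be $\epsilon\propto|\mathbf p|^\sigma$, and put $s=D/\sigma$. The density of states is $\mathcal V\epsilon^{s-1}/\Gamma(s)$, where $\mathcal V$ is proportional to the volume and is held fixed. We write $x=\ln z=\beta\mu$ and $y=x-\beta\epsilon$. A statistics is specified by its mean occupation $n(y)$, and we set
\[
\phi(y)=\int_{-\infty}^y n(y')\,dy',\qquad m(y)=n'(y)>0 .
\]
For $\nu>0$ define
\begin{equation}\label{f}
f_\nu(x)=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}m(x-t)\,dt .
\end{equation}
Integration by parts gives $f_\nu'=f_{\nu-1}$ for $\nu>1$, and we use this relation to define $f_\nu$ for $\nu\le0$. Summing $\phi$ over the states, we have
\begin{equation}\label{Z}
\ln Z=\mathcal V\beta^{-s}F(x),\qquad N=\mathcal V\beta^{-s}F'(x),\qquad F=f_{s+2}.
\end{equation}

\subsection{Haldane statistics}

For $0<g\le1$, Wu's distribution is $n=1/(w+g)$ with $w^g(1+w)^{1-g}=e^{-y}$. It follows that $\phi=\ln(1+1/w)$ and
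\begin{gather}
y=\ln(1-e^{-\phi})+g\phi,\label{yphi}\\
m=\frac{w(1+w)}{(w+g)^3}=Q(n),\qquad Q(n)=n(1-gn)\,[1+(1-g)n].\label{Q}
\end{gather}
Equation (\ref{Q}) is the known fluctuation formula \cite{Raj}. It gives $m\le g^{-2}$ and, uniformly for real $y$,
\begin{equation}\label{dilute}
m(y)=e^y+2(1-2g)e^{2y}+O(e^{3y}).
\end{equation}
Integrating by parts and using Eq.~(\ref{yphi}), we find for $0<\lambda<1$
\begin{equation}\label{Lap}
\int_{-\infty}^\infty m\,e^{-\lambda y}dy
=\lambda\int_0^\infty\frac{e^{-g\lambda\phi}\,d\phi}{(1-e^{-\phi})^{\lambda}}
=\frac{\Gamma(1+g\lambda)\Gamma(1-\lambda)}{g\,\Gamma(1-(1-g)\lambda)}\equiv\Lambda(\lambda).
\end{equation}
Expansion at $\lambda=0$ yields
\begin{equation}\label{mom}
\int m\,dy=1/g,\qquad \int y\,m\,dy=0 .
\end{equation}

The dependence on dimension will be controlled by the functions
\[
h=\frac{m'}{m}=Q'(n),\qquad \psi=\frac{h'}{h^2}=\frac{Q(n)Q''(n)}{Q'(n)^2}.
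\]
They have the following properties.
\begin{itemize}
\item[(H1)] There is a point $y_0$ such that $h>0$ for $y<y_0$ and $h<0$ for $y>y_0$. Also, $\psi<1$.
\item[(H2)] On $y<y_0$, $\psi$ runs from $0$ to $-\infty$. If $g<1/2$, it strictly increases and then strictly decreases. If $g\ge1/2$, it strictly decreases.
\item[(H3)] On $y>y_0$, $\psi$ strictly increases.
\end{itemize}
For $g=1$ these follow from $h=-\tanh(y/2)$ and $\psi=(1-h^{-2})/2$.

For $g<1$ we regard $\psi$ as a rational function of degree four on the whole real $n$ axis. The cubic $Q$ has three real roots $r_i$ and two critical points $n_1<0<n_2<1/g$. The point $n_2$ corresponds to $y_0$. By the Cauchy--Schwarz inequality,
\[
\psi=1-\frac{\sum_i(n-r_i)^{-2}}{[\sum_i(n-r_i)^{-1}]^2}<\frac23 .
\]
Moreover, $\psi\to2/3$ as $n\to\pm\infty$, and $\psi\to-\infty$ at $n_1$ and $n_2$. Every value below $2/3$ is therefore taken both on $n<n_1$ and on $n>n_2$. It can then be taken at most twice on $(n_1,n_2)$, so on this interval $\psi$ strictly increases and then strictly decreases. The maximum lies between the zeros $n=0$ and $n=(1-2g)/[3g(1-g)]$, which proves (H2). Every negative value is taken twice on $(n_1,n_2)$, and hence only once on $n>n_2$. Since $\psi<0$ on $(n_2,1/g)$, this proves (H3).

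We also need an estimate that is uniform in $g$. Let $x_g=-g\ln g-(1-g)\ln(1+g)$ be the value of $y$ at $w=g$, and put $v=y-x_g$, so that
\begin{equation}\label{v}
-v=g\ln\frac wg+(1-g)\ln\frac{1+w}{1+g}.
\end{equation}
For $w\ge g$ we have $|v|\le2w$, $|v|\le1+\ln(1+w)$ and $m\le w^{-1}+w^{-2}$. For $w<g$ we have $0<v\le g\ln(g/w)+g$, so that $m\le2w/g^3\le2g^{-2}e^{1-v/g}$. In both cases
\begin{equation}\label{env}
m(x_g+v)\le C\,v^{-2}e^{-|v|/2},
\end{equation}
with $C$ independent of $g$. As $g\to0$ we have $x_g\to0$, and for $v<0$ the left side tends to the Bose value $1/[4\sinh^2(v/2)]$.

\subsection{Gentile statistics}

If a state holds at most $p$ particles, the variance of its occupation is
\begin{equation}\label{Gen}
m(y)=\frac1{4\sinh^2(y/2)}-\frac{(p+1)^2}{4\sinh^2[(p+1)y/2]} .
\end{equation}
Thus $\int m\,dy=p$ and $0<m\le p^2/4$. The bound (\ref{env}) holds uniformly in $p$, without a shift, and $m$ tends to the Bose value as $p\to\infty$.

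\subsection{Polychronakos statistics}

With the parameter $k$ of Ref.~\cite{MM}, $n=1/(e^{-y}-1+2k)$. For $k<1/2$ this arises from the Bose distribution through the rescaling (see also \cite{ZIQ})
\begin{equation}\label{resc}
n(y)\longmapsto\frac{n\big(y+\ln(1-2k)\big)}{1-2k}.
\end{equation}
The critical fugacity is $1/(1-2k)$. Applying (\ref{resc}) to the Haldane or Gentile distribution gives gases of bounded occupation that approach the Polychronakos gas as $g\to0$ or $p\to\infty$.

\section{Thermodynamic curvature in arbitrary dimension}

The metric $G_{ij}$ is the Hessian of $\ln Z$ in the variables $(\beta,x)$, and its scalar curvature is \cite{JM}
\[
R=-\frac1{2(\det G)^2}
\begin{vmatrix}
G_{\beta\beta}&G_{\beta x}&G_{xx}\\
G_{\beta\beta,\beta}&G_{\beta x,\beta}&G_{xx,\beta}\\
G_{\beta\beta,x}&G_{\beta x,x}&G_{xx,x}
\end{vmatrix}.
\]
The determinant formula of Ref.~\cite{MM} is four times this one. Inserting Eq.~(\ref{Z}) gives
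\begin{equation}\label{R}
R\ln Z=\frac{(s+1)F^2F'F''\,S}{2\,[(s+1)FF''-sF'^2]^2},\qquad
S=\frac{F'''}{F''}-2\frac{F''}{F'}+\frac{F'}{F},
\end{equation}
which is equivalent to Eq.~(19) of Ref.~\cite{ZIQ}. As noted there, the Cauchy--Schwarz inequality applied to Eq.~(\ref{f}) gives
\begin{equation}\label{pos}
(s+1)FF''-sF'^2>0 .
\end{equation}

The size of $R$ contains the factor $\beta^s/\mathcal V$, so a comparison of sizes in different dimensions depends on a choice of units. The sign of $R$ is the sign of $S$ and needs no such choice. Our starting point is that $S$ is a second difference with respect to the dimension:
\begin{equation}\label{S}
S=\rho(s)-2\rho(s+1)+\rho(s+2),\qquad \rho(\nu)=\frac{f_{\nu-1}(x)}{f_\nu(x)} .
\end{equation}
In the rest of this section the statistics is Haldane's.

\subsection{Sign changes of the curvature}

Fix $g$, $x$ and $s>0$. Let $c+b\nu$ be the straight line that agrees with $\rho(\nu)$ at $\nu=s+1$ and $\nu=s+2$, and put $H(\nu)=\rho(\nu)-c-b\nu$. Then
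\[
H(s+1)=H(s+2)=0,\qquad H(s)=S .
\]
By Eq.~(\ref{pos}), $b+c=(s+1)\rho(s+1)-s\rho(s+2)>0$.

We have $\int_0^\infty t^{\nu-1}m'(x-t)\,dt=\Gamma(\nu)f_{\nu-1}$ and $\int_0^\infty t^{\nu}m'(x-t)\,dt=\nu\Gamma(\nu)f_\nu$. Therefore, for all $\nu>0$,
\begin{equation}\label{H}
\begin{gathered}
\Gamma(\nu)f_\nu\,H(\nu)=\int_0^\infty t^{\nu-1}m(x-t)E(x-t)\,dt,\\
E(y)=[1-b(x-y)]\,h(y)-c .
\end{gathered}
\end{equation}
Descartes' rule of signs for integrals \cite{Karlin} states that the number of zeros of such an integral in $\nu>0$, counted with multiplicity, is at most the number of sign changes of its integrand. Indeed, if the integrand changes sign at $t_0$, multiply by $t_0^{-\nu}$ and differentiate in $\nu$. This inserts the factor $\ln(t/t_0)$, which removes one sign change and, by Rolle's theorem, at most one zero. The rule follows by induction. Note also that for large $\nu$, $H$ has the sign that $E$ has near $y=-\infty$.

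To count the sign changes of $E$ we write, for $y\ne y_0$,
\[
E=hj,\qquad j=1-b(x-y)-\frac ch,\qquad j'=b+c\psi .
\]
There are three cases.

(i) $b\ge0$ and $c>0$. By (H2), $j'$ can change sign on $y<y_0$ only from positive to negative. Hence $E>0$ on at most one interval there. By (H3), $j$ is convex on $y>y_0$, so $E>0$ on at most one interval there as well. The first interval requires $1-b(x-y)>0$, and the second requires $1-b(x-y)<0$. This factor is nondecreasing in $y$, so at most one of the two intervals is present.

(ii) $b\ge0$ and $c\le0$. By (H1), $j'\ge b+c>0$ on both sides of $y_0$. Thus $E$ can pass only from negative to positive on $y<y_0$, and only from positive to negative on $y>y_0$. In addition, $E(y_0)=-c\ge0$.

In cases (i) and (ii) the signs of $E$ form part of the pattern $-,+,-$. Since $H$ has two zeros, the whole pattern occurs on $y<x$. The zeros $s+1$ and $s+2$ are then simple, there are no others, and $H<0$ for large $\nu$. Consequently
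\begin{equation}\label{A}
b\ge0\quad\Longrightarrow\quad S=H(s)<0 .
\end{equation}

(iii) $b<0$. Now $c=\rho(s+1)-b(s+1)>0$. We have $E>0$ near $-\infty$, and $E<0$ for $y_0\le y\le x$. If $g\ge1/2$, then (H2) gives $j'<0$ on $y<y_0$. In that case $E$ changes sign at most once, which contradicts the two zeros of $H$. So case (iii) requires $g<1/2$, and (\ref{A}) applies whenever $g\ge1/2$. For $g<1/2$, (H2) shows that $j'$ has at most two zeros on $y<y_0$, so $E$ changes sign at most three times.

Now suppose that $S=0$. By (\ref{A}) we are in case (iii). The zeros $s$, $s+1$, $s+2$ of $H$ are then simple, and there are no others. Since $H>0$ for large $\nu$, its signs on the four intervals into which they divide $\nu>0$ are $-,+,-,+$. Therefore
\begin{equation}\label{ds}
S=0\quad\Longrightarrow\quad
\frac{\partial S}{\partial s}=H'(s)-2H'(s+1)+H'(s+2)>0 .
\end{equation}

We record one more consequence for use in Sec.~4. From $f_\nu'=f_{\nu-1}$ we have $\partial_x\rho(\nu)=\rho(\nu)[\rho(\nu-1)-\rho(\nu)]$. At a zero of $S$ this gives $\partial_xS=\rho(s)H(s-1)$, where $\rho(s)=\rho(s+1)-b>0$. Hence
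\begin{equation}\label{dx}
S=0,\ s>1\quad\Longrightarrow\quad\frac{\partial S}{\partial x}<0 .
\end{equation}

\subsection{The critical dimension}

By (\ref{ds}), $S$ has at most one zero as a function of $s$, and it passes there from negative to positive values. At fixed $z$ and large $\nu$, Eq.~(\ref{dilute}) gives
\begin{equation}\label{large}
\rho(\nu)=1+2(1-2g)z\,2^{-\nu}+O(3^{-\nu}).
\end{equation}
Hence $S=(1-2g)z\,2^{-s-1}+O(3^{-s})$, which is eventually positive if $g<1/2$. For such $g$ we denote the zero by $s^*(g,z)$, and we put $s^*=0$ if there is none.

To locate $s^*$ at large fugacity, let $x\to\infty$ with $s=\lambda x$ and $1<\lambda<2$. Write $m=e^y+r(y)$, where $|r|\le C\min(e^y,e^{2y})$. Then
\[
f_\nu=e^x\Big[1+\varepsilon_\nu\int_{-\infty}^x\Big(1-\frac yx\Big)^{\nu-1}r(y)\,dy\Big],
\qquad \varepsilon_\nu=\frac{x^{\nu-1}e^{-x}}{\Gamma(\nu)} .
\]
Take $\nu=s-1,\dots,s+2$. Since $(1-y/x)^{\nu-1}\le e^{-y(\nu-1)/x}$, dominated convergence shows that the integral tends to $\int r\,e^{-\lambda y}dy$.

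This limit equals $\Lambda(\lambda)$. To see this, consider
\[
\int_{-\infty}^0(m-e^y)e^{-\lambda y}dy+\int_0^\infty m\,e^{-\lambda y}dy+\frac1{1-\lambda}.
\]
This function is meromorphic in $0<\mathrm{Re}\,\lambda<2$. It agrees with Eq.~(\ref{Lap}) for $\lambda<1$ and with $\int r\,e^{-\lambda y}dy$ for $\lambda>1$.

Stirling's formula gives $\varepsilon_s\to0$, and $\varepsilon_{\nu+1}/\varepsilon_\nu\to1/\lambda$. Thus $\rho(\nu)=1+(\lambda-1)\Lambda(\lambda)\varepsilon_\nu+o(\varepsilon_s)$ for $\nu=s,s+1,s+2$, and
\[
\frac{S}{\varepsilon_s}\longrightarrow\frac{(\lambda-1)^3}{\lambda^2}\,\Lambda(\lambda).
\]
By Eq.~(\ref{Lap}), $\Lambda<0$ for $1<\lambda<1/(1-g)$ and $\Lambda>0$ for $1/(1-g)<\lambda<2$. Since the zero in $s$ is unique, $s^*/x\to1/(1-g)$.

There is also a bound that holds uniformly in $g$. Suppose that $s\ge1$ and $S\ge0$. Then $S>0$ in all higher dimensions. The sequence $\rho(s+1),\rho(s+2),\dots$ is therefore strictly convex, and by Eq.~(\ref{large}) it tends to $1$. It follows that $\rho(s+1)>1$. Put $W(y)=(x-y)^{s-1}$ for $y<x$, and $W=0$ otherwise. The inequality $\rho(s+1)>1$ reads
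\[
\int(x-y)\,W m\,dy<s\int W m\,dy .
\]
Since $W$ is nonincreasing, Eq.~(\ref{mom}) gives
\[
\int yWm\,dy=\int y\,[W(y)-W(0)]\,m\,dy\le0 .
\]
Hence $x<s$. We have proved the following.

\begin{result}
Consider the Haldane gas with $0<g\le1$ at any fixed $z>0$. If $R\ge0$ for one value of $D/\sigma>0$, then $g<1/2$, and $R>0$ for all larger values of $D/\sigma$. For $0<g<1/2$ there is a finite $s^*(g,z)\ge0$ such that $R<0$ for $D/\sigma<s^*$ and $R>0$ for $D/\sigma>s^*$, and
\[
\lim_{z\to\infty}\frac{s^*(g,z)}{\ln z}=\frac1{1-g}.
\]
If $D\ge\sigma$ and $z\ge e^{D/\sigma}$, then $R<0$ for every $0<g\le1$.
\end{result}

In particular, a two dimensional gas is repulsive whenever a gas of higher dimension with the same $g$, $z$ and $\sigma$ is repulsive. This gives a precise form to the stability statement of Ref.~\cite{MM}.

\subsection{Dual points}

Fix $z>1$ and $s>0$. We have seen that $S<0$ for $g\ge1/2$. As $g\to0$, Eqs.~(\ref{mom}) and (\ref{env}) show that any neighborhood of $y=0$ carries mass $1/g+O(1)$ under $m$, while its complement contributes $O(1)$ to Eq.~(\ref{f}). Thus $gf_\nu\to x^{\nu-1}/\Gamma(\nu)$ for each $\nu>0$, and
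\[
b=\rho(s+2)-\rho(s+1)\longrightarrow 1/x>0 .
\]
By (\ref{A}), $S<0$ for small $g$ as well.

If the set of $g$ with $R>0$ is not empty, its infimum $g_-$ and supremum $g_+$ are therefore zeros of $R$, and $0<g_-<g_+<1/2$. We call them the dual points. By Result 1, both lie in the interior of the attractive set of any higher dimension, and every $g<1/2$ eventually belongs to that set.

To show that dual points occur in all dimensions, it now suffices to examine $s\to0$. In this limit
\[
F^{(i)}(x)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\phi^{(i)}(x-t)\,dt\longrightarrow\phi^{(i)}(x),\qquad i=0,\dots,3 .
\]
Hence $S\to-d\ln J/dx$, where by Eqs.~(\ref{yphi}) and (\ref{Q})
\[
J=\frac{n^2}{\phi\,m}=\frac{g(e^\phi-1)+(1-g)(1-e^{-\phi})}{\phi}
=\int_0^1\big[ge^{\tau\phi}+(1-g)e^{-\tau\phi}\big]d\tau .
\]
This is a convex function of $\phi$. At $g=0.019$ and $\phi=3$,
\[
9\,\frac{dJ}{d\phi}=g(2e^3+1)-(1-g)(1-4e^{-3})<0.783-0.785<0 .
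\]
So the limit of $S$ is positive for all $\phi\le3$. By Eq.~(\ref{yphi}) this means $x\le0.057+\ln(1-e^{-3})$, and this number exceeds $0.005$. For this $g$ and any $z\le1.005$ we thus have $R>0$ for all small $s$, and by Result 1 for all $s$.

Finally, let $0<\theta<1$ and choose $g<\min(1-\theta,1/2)$. The limit in Result 1 shows that $R>0$ at $\ln z=\theta s$ once $s$ is large. Altogether we have the following.

\begin{result}
For $1<z\le1.005$, dual points exist for every $D/\sigma>0$. For any $z>1$, once they exist they persist in all higher dimensions, and as $D/\sigma\to\infty$, $g_-$ decreases strictly to $0$ and $g_+$ increases strictly to $1/2$. The supremum $z_{\max}$ of the fugacities that admit dual points satisfies $\ln z_{\max}\le D/\sigma$ for $D\ge\sigma$, and $\ln z_{\max}\sim D/\sigma$ as $D/\sigma\to\infty$.
\end{result}

\section{Condensation and the curvature below $T_c$}

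From now on $s>1$. We consider any family of statistics $m_L$, labeled by the maximal occupation $L\to\infty$, for which there are shifts $x_L\to x_c$ and a constant $C$ such that
\begin{equation}\label{class}
\begin{gathered}
\int m_L\,dy=L,\qquad m_L(x_L+v)\le Cv^{-2}e^{-|v|/2},\\
m_L(x_L+v)\longrightarrow m_\infty(x_c+v)>0\quad\text{for }v<0 .
\end{gathered}
\end{equation}
By Sec.~2, this class contains Haldane statistics ($L=1/g$), Gentile statistics ($L=p$), and their rescalings (\ref{resc}), whose limit is the Polychronakos gas. The thermodynamic limit is taken first and $L\to\infty$ afterwards.

Let $F_c$ and $F_c'$ be the values of $F$ and $F'$ for the limiting gas at $x_c$. They are finite because $s>1$. The condensation temperature and the condensate fraction are given by
\[
N=\mathcal V(k_BT_c)^sF_c',\qquad \chi=1-(T/T_c)^s .
\]
For the Polychronakos gas $F_c'=\zeta(s)/(1-2k)$, and $T_c$ is the temperature found in Ref.~\cite{MM}.

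\subsection{The condensed phase}

Put $x=x_L+u$ with $u>0$, and let $L\to\infty$ in such a way that $Lu^s/\Gamma(s+1)\to A$, where $0<A<\infty$. Then $u\to0$ and $Lu\to\infty$. The functions $F,F',F'',F'''$ are the integrals
\[
f_\nu=\frac1{\Gamma(\nu)}\int_{-\infty}^u(u-v)^{\nu-1}m_L(x_L+v)\,dv
\]
with $\nu=s+2,\,s+1,\,s,\,s-1$, and all four indices are positive. Fix $0<\delta<1$ and split each integral at $|v|=\delta u$.

By (\ref{class}), the region $|v|\le\delta u$ has mass $L-O(1/u)=L[1+o(1)]$. Its contribution is $Lu^{\nu-1}/\Gamma(\nu)$ times a factor $1+O(\delta)+o(1)$.

In the region $|v|>\delta u$ we have $u-v\le(1+1/\delta)|v|$. For $\nu=s+2$ and $\nu=s+1$ the integrand is bounded by a multiple of $|v|^{\nu-3}e^{-|v|/2}$, which is integrable. By dominated convergence, these two contributions tend to $F_c$ and $F_c'$.

For $\nu=s$ and $\nu=s-1$ we multiply the outer contribution by $u^{s+1-\nu}$. The part $\delta u<|v|\le2u$ is then $O(u^{s-1})$. The part $v<-2u$ is at most a multiple of
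\[
\int_{2u}^\infty\Big(\frac ut\Big)^{s+1-\nu}t^{s-2}e^{-t/2}\,dt ,
\]
which tends to zero by dominated convergence. Letting $L\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{lim}
F\to F_c,\qquad F'\to F_c'+A,\qquad uF''\to sA,\qquad u^2F'''\to s(s-1)A .
\end{equation}

At fixed $N$ and $T<T_c$, the fugacity is determined by $F'=F_c'/(1-\chi)$. Since $F'$ increases with $x$, and (\ref{lim}) holds for every $A>0$, the solution satisfies $Lu^s/\Gamma(s+1)\to A=\chi F'$. Therefore
\[
uS\to s-1-2s\chi,\qquad \frac{uF''}{F'}\to s\chi .
\]
Because $F''\to\infty$, Eq.~(\ref{R}) reduces to
\begin{equation}\label{red}
R\ln Z=\frac{F'S}{2(s+1)F''}\,[1+o(1)] .
\end{equation}
The same argument applies along any sequence $T_L\to T$, so the convergence is locally uniform. We arrive at the following formula.

\begin{result}
Let $s=D/\sigma>1$. For every family obeying (\ref{class}), at fixed $N$ and $\mathcal V$, and locally uniformly in $0<T<T_c$,
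\begin{equation}\label{main}
\lim_{L\to\infty}R\ln Z=\frac1{s+1}\left[\frac{s-1}{2s\,[1-(T/T_c)^s]}-1\right],
\end{equation}
while $\ln Z\to\mathcal V\beta^{-s}F_c$.
\end{result}

The right side of Eq.~(\ref{main}) does not depend on the statistics. It diverges as $(T_c-T)^{-1}$ for every $s>1$.

This may be compared with the normal phase. For $T>T_c$, $u$ tends to a negative limit, and dominated convergence gives the curvature of the limiting gas. For the Bose and Polychronakos gases $F\propto\mathrm{Li}_{s+1}(e^u)$. If $1<s<2$, the expansion $\mathrm{Li}_s(e^u)=\zeta(s)+\Gamma(1-s)|u|^{s-1}+\cdots$ and Eq.~(\ref{red}) give
\[
R\ln Z\sim\frac{2-s}{2(s+1)(s-1)\,|\chi|},\qquad T\downarrow T_c ,
\]
in agreement with Ref.~\cite{ZIQ} for $s=3/2$. The ratio of the amplitudes above and below $T_c$ is thus $s(2-s)/(s-1)^2$, which equals $3$ for the three dimensional non-relativistic gas.

If $s>3$, all the functions in Eq.~(\ref{R}) are finite at $u=0$, and by (\ref{pos}) the curvature stays bounded as $T\downarrow T_c$. The criterion of Ref.~\cite{MM}, that condensation shows up as a singularity of $R$, then fails on the normal side. By Eq.~(\ref{main}), it holds on the condensed side for all $D>\sigma$.

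\subsection{The crossover temperature}

The limit (\ref{main}) changes sign once, at
\begin{equation}\label{Tstar}
\chi^*=\frac{D-\sigma}{2D},\qquad
\frac{T^*}{T_c}=\left(\frac{D+\sigma}{2D}\right)^{\sigma/D}.
\end{equation}
For large $L$, the curvature therefore has a zero that converges to $T^*$, and its zeros accumulate nowhere else in $(0,T_c)$. For the Haldane gas, (\ref{dx}) shows that this is the only zero at any temperature. Thus the crossover temperature does not approach $T_c$ in the bosonic limit.

For $D=3$ and $\sigma=2$ we have $\chi^*=1/6$ and $T^*=(5/6)^{2/3}T_c$. The number of particles per cubic thermal wavelength at the crossover tends to $\frac65\zeta(\frac32)\approx3.13$. For comparison, Ref.~\cite{ZIQ} reports a value of about $3.0$ at $g=0.02$.

The same calculation locates the lower dual point. At the crossover $A=\zeta(s)(s-1)/(s+1)$, and $x_g=o(g^{1/s})$. The zero of $R$ thus lies at $x\sim[\Gamma(s+1)Ag]^{1/s}$ as $g\to0$. By (\ref{dx}), $R>0$ exactly for smaller $x$. Inverting this relation gives
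\[
g_-\sim\frac{s+1}{(s-1)\Gamma(s+1)\zeta(s)}\,(\ln z)^s,\qquad z\downarrow1 .
\]

\subsection{The maximum of the curvature}

At finite $L$ the singularity at $T_c$ is rounded. We describe this for the Haldane and Gentile gases with $1<s<2$, a range that includes the three dimensional non-relativistic gas.

Put $w=g\omega$ in Eqs.~(\ref{Q}) and (\ref{v}), or $y=\eta/p$ in Eq.~(\ref{Gen}). Then $L^{-2}m_L(x_L+\eta/L)\to\kappa(\eta)$ locally uniformly, where
\begin{align*}
\kappa&=\frac{\omega}{(1+\omega)^3},\quad \eta=1-\omega-\ln\omega &&\text{(Haldane)},\\
\kappa&=\frac1{\eta^2}-\frac1{4\sinh^2(\eta/2)} &&\text{(Gentile)}.
\end{align*}
The rescaled functions are bounded by $C\min(1,\eta^{-2})$. For $0<\nu<2$, dominated convergence gives
\[
L^{\nu-2}f_\nu(x_L+\eta/L)\longrightarrow
\Psi_\nu(\eta)=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}\kappa(\eta-t)\,dt .
\]
This covers $F''=f_s$ and $F'''=f_{s-1}$. Furthermore $F\to\zeta(s+1)$ and $F'\to\zeta(s)$. This follows from their monotonicity in $x$, by comparison with a small fixed $u<0$ on one side and with (\ref{lim}) for small $A$ on the other. The three terms of $S$ in Eq.~(\ref{R}) are of orders $L$, $L^{2-s}$ and $1$. The first one dominates, and Eq.~(\ref{red}) applies.

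Both functions $\kappa$ have integral $1$, are $O(\eta^{-2})$, and satisfy $\kappa\sim\eta^{-2}$ as $\eta\to-\infty$. Hence $\Psi_\nu\sim\eta^{\nu-1}/\Gamma(\nu)$ as $\eta\to+\infty$, and $\Psi_\nu\sim\Gamma(2-\nu)|\eta|^{\nu-2}$ as $\eta\to-\infty$. The positive ratio $\Psi_{s-1}/\Psi_s^2$ therefore decays as $\eta^{-s}$ and $|\eta|^{1-s}$ at the two ends, so it attains its maximum. This proves our last statement.

\begin{result}
For the Haldane gas ($L=1/g$) and the Gentile gas ($L=p$) with $1<s<2$, at $x=x_L+\eta/L$ and locally uniformly in $\eta$,
\[
\lim_{L\to\infty}L^{1-s}R\ln Z=\frac{\zeta(s)}{2(s+1)}\,\frac{\Psi_{s-1}(\eta)}{\Psi_s(\eta)^2}.
\]
At fixed density, the curvature thus has a local maximum whose temperature tends to $T_c$ and whose height is asymptotically proportional to $L^{s-1}$.
\end{result}

For $D=3$ and $\sigma=2$ the height grows as $g^{-1/2}$ or $p^{1/2}$.

\section{Conclusion}

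The thermodynamic curvature of an ideal gas was written as a positive multiple of a second difference in the dimension. For Haldane statistics, a count of sign changes then showed that the attractive region can only grow with $D/\sigma$. This establishes the trend in the sign of $R$ seen numerically in Ref.~\cite{MM}, for all fugacities and dimensions. It also leads to the critical dimension, to the existence of dual points in every dimension, and to a bound on their fugacity that is asymptotically sharp in the exponent.

Below the condensation temperature, gases of large maximal occupation were found to share the limiting curvature (\ref{main}). Their statistical interaction remains attractive until the condensate fraction reaches $(D-\sigma)/(2D)$, and is repulsive beyond it. For $1<D/\sigma<2$, the difference between Haldane and Gentile statistics appears in the rounded maximum at $T_c$.

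Two questions remain open here. We have not excluded further zeros of $R$ between $g_-$ and $g_+$, and we have not proved the ordering in dimension for Gentile statistics.

\end{document}
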